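\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\cP}{\mathcal P}
\newcommand{\Al}{\mathcal P^+_\ell}\newcommand{\tAl}{\widetilde{\mathcal P}^+_\ell}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}
\newcommand{\hn}{\hat{\mathfrak n}}\newcommand{\hb}{\hat{\mathfrak b}}
\newcommand{\bI}{\mathbf I}\newcommand{\bP}{\mathbf P}\newcommand{\bX}{\mathbf X}
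\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\Eu}{Eu}\DeclareMathOperator{\ind}{ind}

\title{Positivity in the deformed Verlinde algebra\\ of an arbitrary simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korff deformed the Verlinde algebra of type $A$ into a quotient of the spherical Hecke algebra. He conjectured that Schur functions act on its Hall-Littlewood basis by polynomials with non-negative coefficients. We prove such a positivity theorem for every simple Lie algebra and every level $\ell$. It covers all Weyl characters of level at most $\ell$ and, in types $A,D,E,G$, also those of level $\ell+1$. For $\ell\ge2$ these bounds are best possible, except that one weight of type $F_4$ is left undecided. We also show that the modified Hall-Littlewood functions form a basis whose structure constants are power series with non-negative coefficients. Both results follow from a vanishing theorem on stacks of parabolic Higgs bundles over the projective line.
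\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $r$ with root system $\Phi$, Weyl group $W$ and weight lattice $\cP$. Normalise the highest root by $(\theta,\theta)=2$, and call $(\nu,\theta)$ the level of a dominant weight $\nu\in\cP^+$. Fix $\ell\geq1$ and let $\Al$ be the set of dominant weights of level at most $\ell$. The Verlinde ring is a quotient of the character ring $\Z[\cP]^W$ in which the Weyl characters $\chi_\lambda$, $\lambda\in\Al$, form a basis. The Kac-Walton formula writes its structure constants, the fusion coefficients, as alternating sums over the affine Weyl group. These sums are non-negative because they are dimensions of spaces of conformal blocks.

This article proves the corresponding statement for the deformation of the Verlinde ring which is built from the Hall-Littlewood functions
\begin{equation}\label{R}
R_\xi=\sum_{w\in W}w\Big(e^\xi\prod_{\alpha\in\Phi^+}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Big)\quad(\xi\in\cP),
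\qquad P_\lambda=\frac{R_\lambda}{W_\lambda(t)}\quad(\lambda\in\cP^+).
\end{equation}
Here $W_\lambda(t)$ is the Poincar\'e polynomial of the stabiliser of $\lambda$; see \cite{NR}.

\subsection{Review of previous results}

Let $n>2$, $k>0$, and let $\cA^+_{k,n}$ be the set of partitions with $n\ge\lambda_1\ge\dots\ge\lambda_k\ge1$.

\begin{theorem}[Korff \cite{Ko}]
For $t=q^2$, and after extending scalars, the Kirillov-Reshetikhin module $W^{1,k}$ of $U'_q\widehat{\mathfrak{sl}}(n)$ is a commutative Frobenius algebra $\mathfrak F_{n,k}$. It is isomorphic to a quotient of the ring of symmetric polynomials in $k$ variables, with basis $\{P_\lambda:\lambda\in\cA^+_{k,n}\}$. At $t=0$ its structure constants are fusion coefficients.
\end{theorem}

In our notation this is the case of $\mathfrak{gl}(k)$ at level $\ell=n$. The structure constants themselves can have negative coefficients. However, Korff made the following conjecture on the Schur expansion of cylindric $q$-Whittaker functions.

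\begin{conjecture}[Korff \cite{Ko}]\label{conj}
Let $\nu$ have at most $k$ parts, all smaller than $n$. Then the coefficients in the expansion $s_\nu P_\mu=\sum_\lambda K_{\nu,\lambda/d/\mu}(t)P_\lambda$ in $\mathfrak F_{n,k}$, where $dn=|\mu|+|\nu|-|\lambda|$, lie in $\Z_{\ge0}[t]$.
\end{conjecture}

The specialisation $t=1$ was studied by Korff and Palazzo \cite{KP}. Van Diejen, Emsiz and Zurri\'an \cite{DEZ} extended the algebra to the other root systems, as an algebra of functions on Bethe roots for real $0<|t|<1$. They found its Pieri rule for minuscule and quasi-minuscule weights.

A geometric version of the algebra arises from the index formula of Teleman and Woodward \cite{TW}. Andersen, Gukov and Pei \cite{AGP} and Halpern-Leistner and Teleman \cite{HL} showed that in genus at least two it computes graded dimensions of spaces of sections of line bundles on moduli of Higgs bundles. The structure constants belong to genus zero. There the Higgs stack is derived, and \cite{AGP} identifies them with Euler characteristics. None of these works determines the signs in the action of a general Weyl character.

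\subsection{The deformed Verlinde algebra: positivity in all types}

Let $\hat W$ be the affine Weyl group, generated by $W$ and $s_0\xi=\xi+(\ell-(\xi,\theta))\theta$. Let $\mathcal I_\ell$ be the $\Q(t)$-span of the elements
\begin{equation}\label{ideal}
R_\xi+R_{s_0\xi+\theta}-tR_{\xi-\theta}-tR_{s_0\xi},\qquad \xi\in\cP,
\end{equation}
and set $\mathfrak F_\ell=\Q(t)[\cP]^W/\mathcal I_\ell$. Remark \ref{bethe} and Corollary \ref{typeA} relate this quotient to the algebras of \cite{DEZ} and \cite{Ko}. For $\lambda\in\Al$ and $\nu\in\cP^+$ put
\[
\hat P_\lambda=\frac{R_\lambda}{\hat W_\lambda(t)},\qquad
\tilde Q_\nu=\frac{R_\nu}{D},\qquad D=\prod_{\alpha\in\Phi}(1-te^\alpha),
\]
where $\hat W_\lambda$ is the stabiliser of $\lambda$ in $\hat W$. The modified Hall-Littlewood functions $\tilde Q_\nu$ are the functions attached to marked points in \cite{AGP}. Write $\lambda^*$ for the contragredient weight and $\vartheta$ for the highest short root, with $\vartheta=\theta$ in the simply-laced case. Define
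\begin{equation}\label{range}
\tAl=\{\nu\in\cP^+:\ (\nu,\theta)\le\ell+1,\ \ (\nu,\vartheta)\le\ell+\tfrac12(\vartheta,\vartheta)\}.
\end{equation}
This set always contains $\Al$. In types $A,D,E,G$ it equals $\cP^+_{\ell+1}$; for $G_2$ use $(\nu,\vartheta)\le\frac23(\nu,\theta)$.

\begin{theorem}[positivity]\label{main}
Let $\g$ be any simple Lie algebra and $\ell\ge1$.
\begin{enumerate}
\item[(i)] $\mathfrak F_\ell$ is a commutative Frobenius algebra with basis $\{\hat P_\lambda:\lambda\in\Al\}$ and unit $\hat P_0$. For $\nu\in\cP^+$ the coefficients in
\[
\chi_\nu\hat P_\mu=\sum_{\lambda\in\Al}K^\lambda_{\nu\mu}(t)\hat P_\lambda
\]
lie in $\Z[t]$. For $\nu\in\Al$ their constant terms are the fusion coefficients.
\item[(ii)] If $\nu\in\tAl$, then $K^\lambda_{\nu\mu}(t)\in\Z_{\ge0}[t]$ for all $\lambda,\mu\in\Al$.
\item[(iii)] $D$ is invertible in $\mathfrak F_\ell$. The structure constants of $\mathfrak F_\ell$ in the basis $\{\tilde Q_\lambda:\lambda\in\Al\}$ are rational functions whose Taylor series lie in $\Z_{\ge0}[[t]]$.
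\end{enumerate}
\end{theorem}

Part (i) is an algebraic form of the constructions just reviewed. Parts (ii) and (iii) are the main results. Conjecture \ref{conj} corresponds to type $A$ and weights $\nu$ of level less than $\ell$.

\begin{theorem}[optimality]\label{sharp}
Let $\ell\ge2$. For every $\g$ the conclusion of Theorem \ref{main}(ii) fails for some $\nu$ of level $\ell+2$. In types $B$ and $C$ it also fails for $\nu=(\ell+1)\vartheta$, which has level $\ell+1$.
\end{theorem}

So for $\ell\geq 2$ the largest level up to which all characters act positively is $\ell+1$ in types $A,D,E,G$, and $\ell$ in types $B,C$. In type $F_4$ the only weight in $\cP^+_{\ell+1}\setminus\tAl$ is $(\ell+1)\vartheta$, and we do not decide this case.

\subsection{Higgs bundles on the projective line}

Let $G$ be the simply connected group of $\g$. A weight $\mu\in\Al$ determines a parahoric subalgebra $\fp_\mu$ of the loop algebra. Let $\mathfrak H_\mu$ be the stack of $G$-bundles on $\PP^1$ with Borel reductions at $0$ and $\infty$ and a section $\phi$ of the adjoint bundle over $\PP^1\setminus\{0\}$. We require that $\phi(\infty)$ lies in the nilradical and that the Laurent expansion of $\phi$ at $0$ lies in $\fp_\mu$. Let $\cE$ be the line bundle of level $\ell$ with weights $\mu$ at $0$ and $\lambda$ at $\infty$, tensored with the bundle associated to the irreducible module $V_\nu^*$ at the point $1$. The conventions are fixed in Section \ref{sec:higgs}.

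\begin{theorem}[graded dimensions]\label{geom}
Let $\lambda,\mu\in\Al$ and $\nu\in\tAl$. Denote the part of degree $p$ in $\phi$ by a subscript. Then $H^{i}(\mathfrak H_\mu,\cE)_p=0$ for $i>0$, and
\[
K^\lambda_{\nu\mu}(t)=\sum_{p\ge0}t^p\dim H^0(\mathfrak H_\mu,\cE)_p.
\]
\end{theorem}

The plan of reducing such a statement to local vanishing theorems by factorisation is due to Frenkel and Teleman \cite{FT} and Teleman \cite[Appendix]{HL}, building on \cite{FGT}. We add two things. The first is a local vanishing theorem with coefficients in $V_\nu^*$. The second is the unequal treatment of $0$ and $\infty$, which removes the cohomology in negative degrees and produces exactly the normalisation $\hat W_\mu(t)$.

\subsection{Outline of the article}

\begin{description}
\item[\em Section 2.] We fix notation and state the theorems of Slofstra, Broer and Teleman on which the proof rests.
\item[\em Section 3.] We prove Theorem \ref{main}(i) by means of a deformed Kac-Walton formula.
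\item[\em Section 4.] We prove the local vanishing statements.
\item[\em Section 5.] We identify the deformed Kac-Walton sum with an Euler characteristic and show that only degree zero contributes.
\item[\em Section 6.] We deduce positivity, specialise to type $A$ and prove optimality.
\item[\em Section 7.] We list what remains open.
\end{description}

\section{Preliminaries}

\subsection{The affine Weyl group and its action on the weight lattice}

We regard a real affine root $\alpha=\bar\alpha+m\delta$ as the function $\alpha(\xi)=(\bar\alpha,\xi)+m\ell$ on $\cP\otimes\mathbb R$. Put $\alpha^\vee=2\alpha/(\bar\alpha,\bar\alpha)$. The simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_r$, and $s_i\xi=\xi-\alpha_i^\vee(\xi)\bar\alpha_i$. Let $\hat\Phi^+$ be the set of positive real roots. The closed alcove is the region where they are all non-negative. For $\nu\in\cP^+$ one reads off from \eqref{range} that
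\begin{equation}\label{minus1}
\nu\in\tAl\iff\alpha^\vee(\nu)\ge-1\ \text{ for all }\alpha\in\hat\Phi^+.
\end{equation}
Since $\theta$ and $\vartheta$ are dominant, $\tAl$ contains every dominant weight below one of its elements in the dominance order.

For $w\in\hat W$ let $\bar w$ be the linear part, $|w|$ the length and $\Inv(w)=\{\alpha\in\hat\Phi^+:w^{-1}\alpha<0\}$. The group acts on $\Z[t][\cP]$ by $we^\xi=e^{w\xi}$, so that $w(fg)=\bar w(f)w(g)$. We write $e^\alpha$ for $e^{\bar\alpha}$, $f\mapsto f^*$ for the involution $e^\xi\mapsto e^{-\xi}$, and $\CT$ for the coefficient of $e^0$.

A proper subset $S\subsetneq\{0,\dots,r\}$ defines a finite root system with Weyl group $\hat W_S$ and positive roots $\hat\Phi^+_S$. A subscript $\mu\in\Al$ stands for $S=\{i:\alpha_i(\mu)=0\}$.

\begin{lemma}[finiteness]\label{finite}
For each $w$ the vectors $\bar\alpha$, $\alpha\in\Inv(w)$, lie in an open half-space. For $\xi,\eta\in\cP$ the equation
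\[
w\xi-\eta=\sum_{\alpha\in\Inv(w)}n_\alpha\bar\alpha,\qquad w\in\hat W,\quad n_\alpha\in\Z_{\ge0},
\]
has finitely many solutions. If $\xi,\eta\in\Al$, it forces $\xi=\eta$, $w\in\hat W_\xi$ and $n_\alpha=0$.
\end{lemma}

\begin{proof}
For $x,y$ in the closed alcove and $\alpha\in\Inv(w)$ we have
\[
(\bar\alpha,x-wy)=\alpha(x)-(w^{-1}\alpha)(y)\ge0,
\]
with strict inequality if $x$ is interior. This gives the half-space, so each $w$ allows finitely many $(n_\alpha)$. Any solution satisfies $(w\xi-\eta,x-wy)\ge0$. The left side is $-\|w(0)\|^2+O(\|w(0)\|+1)$, so only finitely many $w$ occur. If $\xi,\eta\in\Al$, the choice $x=\eta$, $y=\xi$ gives $w\xi=\eta$, and the last claim follows.
\end{proof}

\subsection{Three vanishing theorems}

Let $T\subset B\subset G$ correspond to $\Phi^+$, with Lie algebras $\mathfrak h$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Let $\bI\subset G[[u]]$ be the preimage of $B$, and let $\hb,\hn\subset\g[[u]]$ be the preimages of $\mathfrak b,\mathfrak n$. The parahoric subgroup $\bP_S\supset\bI$ has Lie algebra $\fp_S$, obtained from $\hb$ by adding the root spaces of $-\hat\Phi^+_S$. Duals of these algebras are continuous duals, and all modules and their cohomology are rational.

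For $\sigma\in\Al$ let $\hat V_\sigma$ be the integrable highest weight module of level $\ell$. We call an $\bI$-module $E$ \emph{acyclic} if
\[
H^{i}(\bI,\hat V_\sigma\otimes E)=0\qquad\text{for all }i>0\text{ and all }\sigma\in\Al.
\]

\begin{theorem}[Slofstra {\cite[Theorem 2.3]{Sl}}]\label{slofstra}
For $\mu\in\Al$ the module $\C_{-\mu}\otimes\Sym\hn^*$ is acyclic.
\end{theorem}

Slofstra states this for the continuous cohomology of the Borel subalgebra relative to the full affine Cartan subalgebra, and for dominant weights $\mu+\ell\Lambda_0+m\delta$ of $\hat V_\sigma$. The form above is the sum over $m$. A dominant weight which does not occur in $\hat V_\sigma$ is not below the highest weight \cite[Proposition 12.5]{Kac}, so its cochain complex is zero.

\begin{theorem}[Broer {\cite[Theorem 2.4, Proposition 2.6]{Br}}]\label{broer}
Let $\nu\in\cP^+$. Then $H^{i}(G/B,\C_{-\nu}\otimes\Sym\mathfrak n^*)=0$ for $i>0$. The graded $\Sym\g^*$-module $A_\nu=H^0(G/B,\C_{-\nu}\otimes\Sym\mathfrak n^*)$ is generated by its degree zero part $V_\nu^*$.
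\end{theorem}

By Weyl's character formula the graded character of $A_\nu$ is $(\tilde Q_\nu)^*$.

For a finite non-empty set $X\subset\PP^1$ let $\cM_X$ be the smooth stack of $G$-bundles on $\PP^1$ with Borel reductions at the points of $X$. Let $\cL$ be the positive generator of the Picard group of the stack of $G$-bundles. Choose a formal coordinate $u$ at each point. Formal trivialisations compatible with the reductions form an $\bI^X$-torsor $\bX\to\cM_X$. An $\bI$-module $E$ and a point $x\in X$ therefore define a sheaf $E(x)$ on $\cM_X$.

\begin{theorem}[Teleman \cite{Te}]\label{teleman}
We have $H^{i}(\bX,\cL^\ell)=0$ for $i>0$, and $H^0(\bX,\cL^\ell)$ is a direct sum of modules $\bigotimes_{x\in X}\hat V_{\sigma_x}$ with $\sigma_x\in\Al$.
\end{theorem}

This theorem is often quoted as the vanishing of $H^i(\cM_X,\cL^\ell\otimes\bigotimes_x\C_{-\sigma_x}(x))$ for $i>0$ and $\sigma_x\in\Al$. The two forms are equivalent. Indeed, $H^i(\bX,\cL^\ell)$ is a smooth integrable module of level $\ell$ at each point, so it is a sum of such tensor products. By \cite{GL} the multiplicity spaces are the groups just written.

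\section{A deformation of the Verlinde algebra}

\subsection{Straightening rules}

For $0\le i\le r$ and $S\subset\{0,\dots,r\}$ define $\Z[t][\cP]^W$-submodules of $\Z[t][\cP]$ by
\[
J_i=\{(1-te^{\alpha_i})g:\ s_ig=e^{\alpha_i}g\},\qquad J_S=\sum_{i\in S}J_i,\qquad J=J_{\{0,\dots,r\}}.
\]
The choices $g=e^\xi$ and $g=e^\xi+e^{s_i\xi-\bar\alpha_i}$ give the familiar straightening rules modulo $J_i$:
\begin{equation}\label{straight}
e^\xi\equiv\begin{cases}te^{s_i\xi},&\alpha_i^\vee(\xi)=-1,\\
te^{s_i\xi}-e^{s_i\xi-\bar\alpha_i}+te^{\xi+\bar\alpha_i},&\alpha_i^\vee(\xi)\le-2.\end{cases}
\end{equation}
Call $\xi$ \emph{$S$-dominant} if $\alpha_i(\xi)\ge0$ for all $i\in S$. For proper $S$ put
\[
R^S(f)=\sum_{w\in\hat W_S}w(f)\,\bar w\Big(\prod_{\alpha\in\hat\Phi^+_S}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Big).
\]

\begin{lemma}\label{span}
The $S$-dominant monomials span $\Z[t][\cP]/J_S$. If $S$ is proper, then $\ker R^S=J_S$, and $t^N\mid R^S(f)$ implies $f\in J_S+t^N\Z[t][\cP]$.
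\end{lemma}

\begin{proof}
Every weight on the right of \eqref{straight} is strictly closer than $\xi$ to a fixed interior point of the alcove. This proves the first claim by induction.

If $s_ig=e^{\alpha_i}g$, then $s_i$ changes the sign of $g/(1-e^{-\alpha_i})$. Hence $R^S(J_S)=0$. At $t=0$ the images of the $S$-dominant monomials are the Weyl characters of the root system of $S$, which are linearly independent. The remaining claims follow.
\end{proof}

\subsection{A deformed Kac-Walton formula}

Define a $\Z[t]$-bilinear form on $\Z[t][\cP]$ by
\begin{equation}\label{form}
\langle e^\xi,e^\eta\rangle=\sum_{w\in\hat W}\CT\big(e^{\eta-w\xi}\,\Pi_w\big),\qquad
\Pi_w=\prod_{\alpha\in\Inv(w)}\frac{t-e^\alpha}{1-te^\alpha},
\end{equation}
where each factor is expanded in non-negative powers of $e^\alpha$. By Lemma \ref{finite} the values lie in $\Z[t]$. We extend the form to power series in $t$.

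\begin{proposition}\label{pairing}
Let $\lambda,\mu\in\Al$.
\begin{enumerate}
\item[(a)] The form is symmetric, and $\langle f,\chi g\rangle=\langle\chi^*f,g\rangle$ for $W$-invariant $\chi$.
\item[(b)] $\langle f,J\rangle=0$ for all $f$, and $\langle e^\lambda,e^\mu\rangle=\delta_{\lambda\mu}\hat W_\lambda(t)$.
\item[(c)] $\big\langle f,e^\mu\prod_{\alpha\in\hat\Phi^+_\mu}(1-te^{-\alpha})^{-1}\big\rangle=\langle f,e^\mu\rangle/\hat W_\mu(t)$ for all $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The substitution $e^\zeta\mapsto e^{-\bar w^{-1}\zeta}$ turns the $w$-term of $\langle e^\xi,e^\eta\rangle$ into the $w^{-1}$-term of $\langle e^\eta,e^\xi\rangle$. The second identity is immediate from \eqref{form}.

(b) Let $s_ig=e^{\alpha_i}g$ and $|s_iw|>|w|$. Then $\Inv(s_iw)=\{\alpha_i\}\sqcup s_i\Inv(w)$. After applying $\bar s_i$, the $s_iw$-term of $\langle e^\xi,(1-te^{\alpha_i})g\rangle$ becomes
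\[
\CT\big(s_i(g)(t-e^{-\alpha_i})e^{-w\xi}\Pi_w\big)=-\CT\big((1-te^{\alpha_i})g\,e^{-w\xi}\Pi_w\big),
\]
which cancels the $w$-term. For the second claim, Lemma \ref{finite} leaves only $\lambda=\mu$ and $w\in\hat W_\lambda$. Each such $w$ contributes $t^{|w|}$.

(c) Let $S$ be the subset attached to $\mu$. Macdonald's identity \cite{Ma} says that $R^S(e^\mu)=\hat W_\mu(t)e^\mu$. Its case $t=0$ gives $R^S\big(e^\mu\prod_{\alpha\in\hat\Phi^+_\mu}(1-te^{-\alpha})^{-1}\big)=e^\mu$. By Lemma \ref{span} and (b), the two sides of (c) agree modulo every power of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{span} and Proposition \ref{pairing}(b), the $\Z[t]$-module $\Z[t][\cP]/J$ is free with basis $\{e^\lambda:\lambda\in\Al\}$. Over $\Q(t)$ the map $R:e^\xi\mapsto R_\xi$ is a surjection onto $\Q(t)[\cP]^W$ which is linear over this ring. Its kernel is spanned by $J_{\{1,\dots,r\}}$, and $R(J_0)$ spans $\mathcal I_\ell$. Hence $\mathcal I_\ell$ is an ideal and the $\hat P_\lambda$ form a basis of $\mathfrak F_\ell$, with $\hat P_0=1$.

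The coefficient of $\hat P_\lambda$ in $R(f)$ is $\langle e^\lambda,f\rangle$. So for $W$-invariant $\chi$ we obtain
\begin{equation}\label{KW}
\chi\hat P_\mu=\sum_{\lambda\in\Al}\frac{\langle e^\lambda,\chi e^\mu\rangle}{\hat W_\mu(t)}\,\hat P_\lambda .
\end{equation}
By Proposition \ref{pairing} the fraction is the coefficient of $e^\mu$ in $\chi^*e^\lambda$ modulo $J$. It therefore lies in $\Z[t]$ when $\chi\in\Z[t][\cP]^W$. At $t=0$ the rules \eqref{straight} are the shifted affine Weyl group action with signs, and \eqref{KW} is the Kac-Walton formula.

Finally, let $\varepsilon$ take the coefficient of $\hat P_0$. Since $R_{\lambda^*}=R_\lambda^*$ and $R(R_\lambda e^0)=W(t)R_\lambda$,
\begin{equation}\label{frob}
\varepsilon(R_{\lambda^*}R_\mu)=\langle e^0,R_\lambda^*e^\mu\rangle=\langle e^\mu,R_\lambda e^0\rangle=\delta_{\lambda\mu}W(t)\hat W_\lambda(t).
\end{equation}
Thus $(f,g)\mapsto\varepsilon(fg)$ is non-degenerate.
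\end{proof}

The matrix of $D$ in \eqref{KW} is the identity at $t=0$. So $D$ is invertible, and by $t$-adic continuity \eqref{KW} also holds for $\chi=\tilde Q_\nu$. We write
\begin{equation}\label{M}
M^\lambda_{\nu\mu}(t)=\langle e^\lambda,\tilde Q_\nu e^\mu\rangle/\hat W_\mu(t)\in\Q(t)\cap\Z[[t]].
\end{equation}

\begin{remark}[Bethe ansatz equations]\label{bethe}
For equal parameters and untwisted affine type, the nodes $y\in T$ of \cite{DEZ} are regular solutions of the $W$-invariant system
\[
y^{\ell\gamma}=\prod_{\alpha\in\Phi^+}\Big(\frac{t-y^{-\alpha}}{1-ty^{-\alpha}}\Big)^{(\alpha,\gamma)},\qquad\gamma\text{ a long root}.
\]
Let $c$ be the product in \eqref{R} and let $f\in J_0$. Then
\[
s_\theta(fc)=-fc\,e^{-\ell\theta}\prod_{\alpha\in\Phi^+}\Big(\frac{t-e^{-\alpha}}{1-te^{-\alpha}}\Big)^{(\alpha,\theta)},
\]
so the elements \eqref{ideal} vanish at the nodes. By the basis theorem of \cite{DEZ}, the structure constants of their algebra are the specialisations of those of $\mathfrak F_\ell$ in the basis $\{R_\lambda\}$.
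\end{remark}

\section{Acyclic modules for the Iwahori subgroup}

Acyclic modules are closed under direct sums, summands and extensions. A module with a finite left resolution by acyclic modules is acyclic. Let $\bP$ be a parahoric subgroup containing $\bI$, $F$ a $\bP$-module and $E$ an $\bI$-module. We use the standard identities
\begin{equation}\label{shapiro}
H^*(\bI,F\otimes E)=H^*(\bP,F\otimes R\ind_\bI^\bP E),\qquad H^*(\bI,F)=H^*(\bP,F),
\end{equation}
which also hold for the central extensions of these groups.

\begin{proposition}[local vanishing]\label{local}
The following modules are acyclic:
\begin{enumerate}
\item[(a)] $\C_{-\xi}\otimes\Sym\hn^*$, if $\xi\in\cP$ and $\alpha^\vee(\xi)\ge-1$ for all $\alpha\in\hat\Phi^+$;
\item[(b)] $\C_{-\mu}\otimes\Sym\fp_\mu^*$, if $\mu\in\Al$;
\item[(c)] $V_\nu^*\otimes\Sym\g[[u]]^*$, if $\nu\in\tAl$.
\end{enumerate}
\end{proposition}

\begin{proof}
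(a) We follow the rank one argument of \cite{Br}, by induction on the number of $\alpha\in\hat\Phi^+$ with $\alpha^\vee(\xi)=-1$. If there are none, apply Theorem \ref{slofstra}. Otherwise $\alpha_i^\vee(\xi)=-1$ for some $i$, and $s_i\xi=\xi+\bar\alpha_i$ satisfies the hypothesis with one such root fewer.

Let $\mathfrak r_i\subset\hn$ be the pronilpotent radical of $\fp_{\{i\}}$. It has codimension one, so there is an exact sequence
\[
0\to\C_{-s_i\xi}\otimes\Sym^{p-1}\hn^*\to\C_{-\xi}\otimes\Sym^p\hn^*\to\C_{-\xi}\otimes\Sym^p\mathfrak r_i^*\to0.
\]
The first term is acyclic by induction. For the third, note that $\hat V_\sigma\otimes\Sym^p\mathfrak r_i^*$ is a module of level $\ell$ for the central extension of $\bP_{\{i\}}$. The character $\C_{-\xi}$, taken at level $-\ell$, defines $\cO(-1)$ on $\bP_{\{i\}}/\bI=\PP^1$. By \eqref{shapiro} the third term contributes no cohomology.

(b) The module $\Sym^p\hb^*$ has a filtration with quotients $\Sym^a\mathfrak h^*\otimes\Sym^{p-a}\hn^*$, where $\mathfrak h^*$ is a trivial module. So $\C_{-\mu}\otimes\Sym\hb^*$ is acyclic.

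Let $L$ be the reductive quotient of $\bP_\mu$, with Lie algebra $\mathfrak l$. Then $\hb$ is the preimage in $\fp_\mu$ of a Borel subalgebra $\mathfrak b_L\subset\mathfrak l$. Put $\tilde{\mathfrak l}=L\times^{B_L}\mathfrak b_L$. Flat base change gives
\[
R\ind_\bI^{\bP_\mu}\Sym\hb^*=\Sym\fp_\mu^*\otimes_{\Sym\mathfrak l^*}R\Gamma(\tilde{\mathfrak l},\cO).
\]
By the same filtration and Theorem \ref{broer} for $L$ and $\nu=0$, the complex $R\Gamma(\tilde{\mathfrak l},\cO)$ lies in degree zero. It is a domain which is finite over the normal domain $\Sym\mathfrak l^*$. The trace map therefore splits off $\Sym\mathfrak l^*$ as an equivariant summand. Since $\alpha_i(\mu)=0$ for the simple roots of $L$, the space $\hat V_\sigma\otimes\C_{-\mu}$ is a $\bP_\mu$-module. The claim now follows from \eqref{shapiro}.

(c) We compare free modules with the modules $A_\nu$, as is done in the theory of perverse-coherent sheaves \cite{Ac}. Take the minimal graded $G$-equivariant free resolution
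\begin{equation}\label{res}
0\to U_m\otimes\Sym\g^*\to\dots\to U_1\otimes\Sym\g^*\to U_0\otimes\Sym\g^*\to A_\nu\to0.
\end{equation}
By Theorem \ref{broer}, $U_0=V_\nu^*$ lies in degree zero. Hence $U_j$ lies in positive degrees for $j\ge1$.

We claim that every irreducible constituent of $U_j=\mathrm{Tor}_j^{\Sym\g^*}(A_\nu,\C)$ is $V_\kappa^*$ with $\kappa\le\nu$. Use the Koszul resolution of $G\times^B\mathfrak n$ in $G/B\times\g$ and the isomorphism $(\g/\mathfrak n)^*\cong\mathfrak b$. Together with Theorem \ref{broer} they show that each constituent occurs in $H^*(G/B,\C_{-\nu}\otimes\bigwedge\mathfrak b)$. By Bott's theorem
\[
\kappa+\rho=w(\nu+\rho-\Sigma),
\]
where $\rho$ is the Weyl vector, $w\in W$, and $\Sigma$ is a sum of distinct positive roots. As $\rho-\Sigma$ is a weight of $V_\rho$, we get $\kappa\le w\nu\le\nu$. In particular $\kappa\in\tAl$.

We now show by induction on $p$ that $V_\nu^*\otimes\Sym^p\g[[u]]^*$ is acyclic for all $\nu\in\tAl$. Tensor \eqref{res} with the free $\Sym\g^*$-module $\Sym\g[[u]]^*$ and take degree $p$. This gives an exact sequence of $G[[u]]$-modules
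\[
0\to F_m\to\dots\to F_1\to V_\nu^*\otimes\Sym^p\g[[u]]^*\to E\to0.
\]
By flat base change and Theorem \ref{broer}, $E=R\ind_\bI^{G[[u]]}(\C_{-\nu}\otimes\Sym^p\hn^*)$. It is acyclic by (a), \eqref{minus1} and \eqref{shapiro}. Each $F_j$ is a sum of modules $V_\kappa^*\otimes\Sym^{p'}\g[[u]]^*$ with $\kappa\in\tAl$ and $p'<p$, so it is acyclic by induction (and zero if $p=0$). Thus the image of $F_1$ is acyclic, and $V_\nu^*\otimes\Sym^p\g[[u]]^*$ is an extension of two acyclic modules.
\end{proof}

\section{Deformed fusion coefficients and Higgs bundles}\label{sec:higgs}

Put $\cM=\cM_{\{0,\infty\}}$ and $\cM'=\cM_{\{0,1,\infty\}}$. Adding a marked point gives a $G/B$-bundle, so it does not change the cohomology of complexes which are pulled back.

At $\infty$ we use the opposite Borel subgroup, and we set $\hn^-=\mathfrak n^-+u\g[[u]]$. The Chevalley involution exchanges the two Iwahori subgroups, sends $\C_{-\lambda}$ to $\C_\lambda$ and permutes the $\hat V_\sigma$. So Proposition \ref{local} applies there too.

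Fix $\lambda,\mu\in\Al$ and $\nu\in\tAl$. We attach to each $x\in\PP^1$ a lattice $\fa_x\subset\g((u))$ and a module $E_x$, with two choices at $x=1$:
\[
\begin{array}{|c||c|c|c|c|c|}\hline
x&0&\infty&1\ \text{(case I)}&1\ \text{(case II)}&\text{other}\\ \hline
\fa_x&\fp_\mu&\hn^-&\g[[u]]&u^{-1}\hn&\g[[u]]\\
E_x&\C_{-\mu}&\C_\lambda&V_\nu^*&\C_{-\nu}&\C\\ \hline
\end{array}
\]
Proposition \ref{local} says that
\begin{equation}\label{allacyclic}
E_x\otimes\Sym\fa_x^*\ \text{ is acyclic for every }x\in\PP^1.
\end{equation}
Let $\cA$ be the vector bundle on $\cM'\times\PP^1$ of rational sections of the adjoint bundle whose expansion at each $x$ lies in $\fa_x$. With $\pi$ the projection to the stack, set
\[
\cK=R\pi_*\cA,\qquad\cE=\cL^\ell\otimes E_0(0)\otimes E_1(1)\otimes E_\infty(\infty).
\]
Locally $\cK$ is a complex of vector bundles in degrees $0$ and $1$. Duals and symmetric powers of complexes are derived. The aim of this section is to compute $H^*(\cM',\cE\otimes\Sym^p\cK^\vee)$.

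\subsection{The Euler characteristic}

Let $z$ be the coordinate on $\PP^1$. The points of $\cM$ are the double cosets of $G((z))$ under $\bI$ and $\{g\in G[z^{-1}]:g(\infty)\in B^-\}$. By the Birkhoff decomposition they are indexed by $\hat W$. The point $w$ has the following standard properties.
\begin{itemize}
\item Its automorphism group is $T\ltimes\exp\fu_w$, where $\fu_w$ has weights $\bar\alpha$, $\alpha\in\Inv(w)$.
\item It has codimension $|w|$, and its normal space $\fv_w$ has weights $-\bar\alpha$, $\alpha\in\Inv(w)$.
\item The fibre of $\cL^\ell\otimes\C_\lambda(\infty)\otimes\C_{-\eta}(0)$ at $w$ has weight $w\lambda-\eta$.
\end{itemize}
The points with $|w|\le N$ form a quasi-compact open substack $\cU_N$ whose complement has codimension $N+1$.

We compute by local cohomology, as in \cite{TW}. Let $\cG$ be a perfect complex on $\cU_N$, and let $\cG_w$ be the cohomology of its derived fibre at $w$. Then $R\Gamma(\cU_N,\cG)$ is an iterated extension of the local cohomology complexes at the points $w$. Filter each of these by the order of the pole, and compute group cohomology by the Chevalley-Eilenberg complex. The local cohomology at $w$ is then the limit of a spectral sequence starting from
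\begin{equation}\label{Cw}
C_w(\cG)=\big(\cG_w\otimes\det\fv_w\otimes\Sym\fv_w\otimes\textstyle\bigwedge\fu_w^*\big)^T[-|w|].
\end{equation}
This space is finite-dimensional by the half-space property in Lemma \ref{finite}. In particular, \emph{every perfect complex on $\cU_N$, or on its preimage in $\cM'$, has finite-dimensional total cohomology.} We write $\Eu$ for the Euler characteristic.

\begin{proposition}\label{euler}
The cohomology of $\cE\otimes\Sym^p\cK^\vee$ on $\cM'$ is finite-dimensional, and
\[
\sum_{p\ge0}t^p\Eu(\cM',\cE\otimes\Sym^p\cK^\vee)=
\begin{cases}K^\lambda_{\nu\mu}(t)&\text{in case I},\\ M^\lambda_{\nu\mu}(t)&\text{in case II}.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\cA_0\subset\cA$ be defined by the lattices $\hb$ at $0$, $\hn^-$ at $\infty$ and $\g[[u]]$ elsewhere. The complex $\cK_0=R\pi_*\cA_0$ is defined on $\cM$. At $w$ its cohomology is the kernel and cokernel of $\hb\oplus w(\mathfrak n^-+z^{-1}\g[z^{-1}])\to\g((z))$, namely
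\begin{equation}\label{h01}
H^0(\PP^1,\cA_{0,w})=\fu_w,\qquad H^1(\PP^1,\cA_{0,w})=\fv_w.
\end{equation}

Let $\eta\in\cP$ and let $V$ be a finite-dimensional $G$-module with character $\chi$. Consider
\[
\cG^p=\cL^\ell\otimes\C_\lambda(\infty)\otimes\C_{-\eta}(0)\otimes V^*(1)\otimes\Sym^p\cK_0^\vee .
\]
The fibre of the last factor is $\bigoplus_a\Sym^{p-a}\fu_w^*\otimes\bigwedge^a\fv_w^*[a]$. Since $\det\fv_w\otimes\bigwedge\fv_w^*\cong\bigwedge\fv_w$, every weight inside the bracket in \eqref{Cw} has the form $w\lambda-\eta-\zeta-\sum_{\Inv(w)} n_\alpha\bar\alpha$, with $\zeta$ a weight of $V$ and $n_\alpha\ge0$. By Lemma \ref{finite}, $C_w(\cG^p)=0$ for all but finitely many $w$. So $R\Gamma(\cM,\cG^p)=R\Gamma(\cU_N,\cG^p)$ for large $N$.

In the Euler characteristic of \eqref{Cw} the factors $\Sym\fv_w$ and $\bigwedge\fu_w^*$ cancel. What remains is
\begin{equation}\label{eu0}
\sum_pt^p\Eu(\cM,\cG^p)=\sum_w\CT\Big(e^{w\lambda-\eta}\chi^*\prod_{\alpha\in\Inv(w)}(-e^{-\alpha})\frac{1-te^{\alpha}}{1-te^{-\alpha}}\Big)=\langle e^\lambda,\chi e^\eta\rangle .
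\end{equation}

There is a triangle $\cK_0\to\cK\to(\fp_\mu/\hb)(0)\oplus(\fa_1/\g[[u]])(1)$. Hence $\Sym\cK^\vee$ has a filtration, finite in each degree, with associated graded
\[
\Sym\cK_0^\vee\otimes\Sym(\fp_\mu/\hb)^*(0)\otimes\Sym(\fa_1/\g[[u]])^*(1).
\]
The factor at $0$, together with $E_0$, replaces $e^\eta$ in \eqref{eu0} by $e^\mu\prod_{\alpha\in\hat\Phi_\mu^+}(1-te^{-\alpha})^{-1}$. The factor at $1$, together with $E_1$, pushes forward to $V_\nu^*(1)$ on $\cM$ in case I. In case II we have $\fa_1/\g[[u]]\cong\mathfrak n$, and it pushes forward to $A_\nu(1)$. So $\chi$ is replaced by $\chi_\nu$ or $\tilde Q_\nu$. Now apply Proposition \ref{pairing}(a),(c) and compare with \eqref{KW} and \eqref{M}.
\end{proof}

\subsection{Vanishing in negative degrees}

\begin{proposition}\label{neg}
The complex $\Sym^p\cK^\vee$ is a coherent sheaf in degree zero. In particular $H^i(\cM',\cE\otimes\Sym^p\cK^\vee)=0$ for $i<0$.
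\end{proposition}

\begin{proof}
On a smooth affine chart write $\cK$ as a map of vector bundles $d:F^0\to F^1$. Then $\bigoplus_p\Sym^p\cK^\vee$ is the Koszul complex of the section $d$ of $F^1$ over the smooth total space of $F^0$.

The quotient $\cA/\cA_0$ is supported at finitely many points of $\PP^1$. By \eqref{h01} the cokernel of $d$ therefore has dimension at most $|w|$ at each point over $w$. These points form a subset of codimension $|w|$. So the part of the zero locus of $d$ lying over $w$ has codimension at least
\[
|w|+(\operatorname{rk}F^1-|w|)=\operatorname{rk}F^1.
\]
Hence the section is regular, and its Koszul complex is a resolution.
\end{proof}

\subsection{Vanishing in positive degrees}

\begin{lemma}[factorisation]\label{fact}
Let $X\supset\{0,\infty\}$ be finite, and let $\cU\subset\cM_X$ be the preimage of $\cU_N$. If the modules $F_x$, $x\in X$, are acyclic, then $H^j(\cU,\cL^\ell\otimes\bigotimes_xF_x(x))=0$ for $0<j<N$.
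\end{lemma}

\begin{proof}
The direct image of $\cO_\bX$ on the smooth stack $\cM_X$ is a filtered union of vector bundles, and the complement of $\cU$ has codimension $N+1$. So $H^b(\bX|_\cU,\cL^\ell)=H^b(\bX,\cL^\ell)$ for $b<N$. The descent spectral sequence and Theorem \ref{teleman} then identify the group in question with
\[
H^j\Big(\bI^X,\ H^0(\bX,\cL^\ell)\otimes\bigotimes_xF_x\Big).
\]
This vanishes by Theorem \ref{teleman}, the K\"unneth formula and acyclicity.
\end{proof}

\begin{proposition}\label{pos}
$H^i(\cM',\cE\otimes\Sym^p\cK^\vee)=0$ for $i>0$.
\end{proposition}

\begin{proof}
Fix $i$ and $p$. Choose $N>i+p$ and let $\cU\subset\cM'$ be the preimage of $\cU_N$. Locally $\Sym^p\cK^\vee$ is a complex of vector bundles in degrees $-p,\dots,0$. As the complement of $\cU$ has codimension $N+1$, we may compute $H^i$ on $\cU$.

\emph{A complex on the symmetric power of the curve.} Let $Y=(\PP^1)^p/\mathfrak S_p\cong\PP^p$. Push $\cA^{\boxtimes p}$ forward along the finite flat map $\cU\times(\PP^1)^p\to\cU\times Y$ and take $\mathfrak S_p$-invariants. The result is a vector bundle $\cB$, and $R\pi_*\cB=\Sym^p\cK$ by the K\"unneth formula.

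Let $\cF$ be the derived direct image of $\cE\otimes\cB^\vee$ on $Y$. For a vector bundle $\cN$ on $Y$, the complex $R\Gamma(Y,\cF\otimes\cN)$ is the cohomology of a perfect complex on $\cU$, so it is finite-dimensional. Beilinson's resolution of the diagonal of $\PP^p$ now shows that $\cF$ is perfect.

Let $\cN$ be any coherent sheaf on $Y$. Serre duality on $Y$ and relative duality for $\pi$ give isomorphisms, natural in $\cN$,
\begin{align}
R\Gamma(Y,\cF^\vee\otimes^L\cN)^*
&\cong R\Gamma\big(\cU\times Y,\ \cE\otimes\cB^\vee\otimes\cN^\vee\otimes\omega_Y[p]\big)\notag\\
&\cong R\Gamma\big(\cU,\ \cE\otimes(R\pi_*(\cB\otimes\cN))^\vee\big).\label{dual}
\end{align}

\emph{The stalks of $\cF^\vee$.} Let $Z=\sum m_x\,x$ be a closed point of $Y$, with maximal ideal $\mathfrak m$. The group $\mathfrak S_p$ permutes the preimages of $Z$ transitively, with stabiliser $\prod_x\mathfrak S_{m_x}$. So the completion of $\cB$ along $\cU\times\{Z\}$ is associated with the completed tensor product of the modules $\Sym^{m_x}\fa_x$. Dually,
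\[
\varinjlim_n\big(\pi_*(\cB/\mathfrak m^n\cB)\big)^\vee=\bigotimes_x(\Sym^{m_x}\fa_x^*)(x).
\]
Apply \eqref{dual} to $\cN=\cO_Y/\mathfrak m^n$ and let $n\to\infty$. The groups involved are finite-dimensional, so the Mittag-Leffler condition holds. Cohomology on the quasi-compact stack $\cU$ commutes with the colimit. We find that the completed stalk of the cohomology sheaf $\mathcal H^{-j}(\cF^\vee)$ at $Z$ is the dual of
\[
H^j\Big(\cU,\ \cL^\ell\otimes\bigotimes_x(E_x\otimes\Sym^{m_x}\fa_x^*)(x)\Big).
\]
Add Borel reductions at the remaining points of $Z$. By \eqref{allacyclic} and Lemma \ref{fact} this group vanishes for $0<j<N$. Hence $\mathcal H^{-j}(\cF^\vee)=0$ for $0<j<N$.

\emph{Conclusion.} By \eqref{dual} with $\cN=\cO_Y$, the group $H^i(\cU,\cE\otimes\Sym^p\cK^\vee)$ is dual to $H^{-i}(Y,\cF^\vee)$. In the hypercohomology spectral sequence the latter is built from the groups $H^a(Y,\mathcal H^{-i-a}(\cF^\vee))$ with $0\le a\le p$. They vanish because $0<i+a<N$.
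\end{proof}

\section{Positivity and its range}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{main}(ii),(iii) and \ref{geom}]
Let $\nu\in\tAl$. By Propositions \ref{euler}, \ref{neg} and \ref{pos}, the coefficient of $t^p$ in $K^\lambda_{\nu\mu}(t)$ (case I) or in $M^\lambda_{\nu\mu}(t)$ (case II) equals $\dim H^0(\cM',\cE\otimes\Sym^p\cK^\vee)$. This proves (ii).

In case I both $\cE$ and $\cK$ are pulled back from $\cM$. The zero locus in the proof of Proposition \ref{neg} parametrises the sections $\phi$ of $\cA$. Thus $\bigoplus_p\Sym^p\cK^\vee$ is the direct image of the structure sheaf of $\mathfrak H_\mu$, which proves Theorem \ref{geom}.

For (iii), let $\nu\in\Al$. The coefficient of $\tilde Q_\lambda$ in $\tilde Q_\nu\tilde Q_\mu$ is the coefficient of $R_\lambda$ in $\tilde Q_\nu R_\mu$. By \eqref{KW} and Proposition \ref{pairing}(a) it equals
\[
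\frac{\langle e^\lambda,\tilde Q_\nu e^\mu\rangle}{\hat W_\lambda(t)}=\frac{\langle e^\mu,\tilde Q_{\nu^*}e^\lambda\rangle}{\hat W_\lambda(t)}=M^\mu_{\nu^*\lambda}(t)\in\Z_{\ge0}[[t]].\qedhere
\]
\end{proof}

\begin{corollary}[coproduct]
Equip $\mathfrak F_\ell$ with the Frobenius trace $f\mapsto(1-t)^r\varepsilon(D^2f)/W(t)$. Then the coproduct also has structure constants in $\Z_{\ge0}[[t]]$ in the basis $\{\tilde Q_\lambda\}$.
\end{corollary}

\begin{proof}
By \eqref{frob} the coproduct is $f\mapsto\sum_\lambda d_\lambda\, f\tilde Q_\lambda\otimes\tilde Q_{\lambda^*}$, where $d_\lambda=(1-t)^{-r}\hat W_\lambda(t)^{-1}$. This is the Hilbert series of the invariants of the reflection group $\hat W_\lambda$ on $\mathfrak h$, so it lies in $\Z_{\ge0}[[t]]$.
\end{proof}

\begin{example}
Take $\g$ of type $G_2$ and $\ell=1$, so that $\Al=\{0,\vartheta\}$. Put $[m]=1+t+\dots+t^{m-1}$. The rules \eqref{straight} give
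\[
\chi_\vartheta\hat P_0=t^3\hat P_0+[3]\hat P_\vartheta,\qquad
\chi_\vartheta\hat P_\vartheta=[6]\hat P_0+[4]\hat P_\vartheta .
\]
At $t=0$ this is the Fibonacci fusion rule. The $27$-dimensional character has level $\ell+1$, and
\[
\chi_{2\vartheta}\hat P_0=(t^2+t^4+t^6+t^2[6])\hat P_0+(t+2t^3)[3]\hat P_\vartheta .
\]
\end{example}

\subsection{Cylindric Kostka-Foulkes polynomials}

\begin{corollary}\label{typeA}
Let $k\ge2$ and let $\nu$ be a partition with at most $k$ parts. The polynomials $K_{\nu,\lambda/d/\mu}(t)$ of Conjecture \ref{conj} have non-negative coefficients whenever $\nu_1-\nu_k\le n+1$. This fails for some $\nu$ with $\nu_1-\nu_k=n+2$.
\end{corollary}

\begin{proof}
Take $\g=\mathfrak{sl}(k)$ and $\ell=n$. The Bethe ansatz equations imply that
\[
R_{(\kappa_1,\dots,\kappa_k)}=R_{(\kappa_2,\dots,\kappa_k,\kappa_1-n)}\qquad(\kappa\in\Z^k)
\]
in $\mathfrak F_{n,k}$; see \cite[Section 7.2]{Ko}. This rotation permutes $\alpha_0,\dots,\alpha_{k-1}$ cyclically. So the rules \eqref{straight} hold in $\mathfrak F_{n,k}$ for $i=0$ as well.

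These rules preserve the degree $|\kappa|$, and in fixed degree $\Z^k$ embeds in $\cP$. For $\mu\in\cA^+_{k,n}$ we have $\hat W_\mu=W_\mu$. Hence
\[
s_\nu P_\mu=\sum_\kappa K^\kappa_{\nu\mu}(t)\,R_\kappa/\hat W_\kappa(t),
\]
summed over $\kappa_1\ge\dots\ge\kappa_k\ge\kappa_1-n$ with $|\kappa|=|\mu|+|\nu|$. A unique power of the rotation takes $\kappa$ to some $\lambda\in\cA^+_{k,n}$, and then $R_\kappa/\hat W_\kappa(t)=P_\lambda$. Distinct $\kappa$ of the same degree give distinct $\lambda$. Thus $K_{\nu,\lambda/d/\mu}=K^\kappa_{\nu\mu}$, and Theorems \ref{main} and \ref{sharp} apply.
\end{proof}

\begin{example}\label{level1}
For $\mathfrak{sl}(k)$ at level one, \eqref{straight} and the rotation symmetry show that $\chi_{\omega_a}$ acts as the $t$-binomial coefficient $\binom ka_t$ times the $a$th power of a cyclic permutation matrix. For weights of level two, Theorem \ref{main}(ii) therefore says
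\[
\binom ka_t\binom kb_t-\binom k{a+1}_t\binom k{b-1}_t\in\Z_{\ge0}[t]\qquad(a\ge b),
\]
which is Butler's log-concavity theorem \cite{Bu}. For $k=5$ and $\nu=3\omega_1$ the Jacobi-Trudi formula gives
\[
t^4(1+3t+4t^2+6t^3+7t^4+6t^5+4t^6+3t^7+t^8).
\]
So individual weights outside $\tAl$ can act positively, and Theorem \ref{main}(ii) has no weight-by-weight converse.
\end{example}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
Every $\g$ has a fundamental weight of level $1$, except $E_8$, which has fundamental weights of levels $2$ and $3$. As $\ell\ge2$, there is a dominant $\lambda$ of level exactly $\ell$. The weight $\nu=\lambda+\theta$ has level $\ell+2$. At $t=0$ we have $\chi_\nu=R_\nu$, and \eqref{straight} gives $e^\nu\equiv-e^\lambda$. Thus $K^\lambda_{\nu0}(0)=-1$.

Now let $\g$ have type $B_r$ with $r\ge2$, or $C_r$ with $r\ge3$. Then $(\vartheta,\theta)=(\vartheta,\vartheta)=1$. Put $\nu=(\ell+1)\vartheta$ and $\lambda=\ell\vartheta$. The root $\beta=\delta-\vartheta$ is a short root in $\hat\Phi^+_\lambda$. Its height $h$ is $r$ in type $B_r$ and $2$ in type $C_r$. We claim that
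\[
K^\lambda_{\nu0}(t)=-t^{h-1}+O(t^h).
\]
Write $\chi_\nu=P_\nu+\sum_{\eta<\nu}m_{\nu\eta}(t)P_\eta$ with the ordinary Kostka-Foulkes polynomials $m_{\nu\eta}$. We find the contribution of each term to the coefficient of $\hat P_\lambda$.

\emph{The term $P_\nu$.} We have $\nu=\lambda-\bar\beta$. A short root of $\hat\Phi^+_\lambda$ which is not simple pairs to $1$ with a simple coroot of that system. Using the first rule in \eqref{straight} $h-1$ times, we get $e^\nu\equiv t^{h-1}e^{\lambda-\bar\alpha_j}$ with $\alpha_j(\lambda)=0$. The second rule then gives $e^\nu\equiv-t^{h-1}e^\lambda+O(t^h)$. So $P_\nu$ contributes $-t^{h-1}+O(t^h)$.

\emph{The terms $P_\eta$ with $\eta<\nu$.} Here $\|\eta\|<\ell+1$, so the half-integer $(\eta,\vartheta)$ is at most $\ell+\frac12$. Thus $\eta\in\tAl$. By \eqref{minus1}, straightening $e^\eta$ uses only the first rule and stays in the orbit $\hat W\eta$. The orbit $\hat W\lambda$ lies in $\ell\cP$. Since $\ell\geq 2$, its only dominant element of level at most $\ell+1$ is $\lambda$. So only $\eta=\lambda$ contributes, and it remains to show that $m_{\nu\lambda}(t)=O(t^h)$.

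In type $B_r$ the weight $\lambda$ has multiplicity one in $V_\nu$, the space of harmonic polynomials of degree $\ell+1$. The polynomial $m_{\nu\lambda}$ has non-negative coefficients, and its degree is the height $r$ of $\nu-\lambda$. Hence $m_{\nu\lambda}=t^r$.

In type $C_r$ we use that $m_{\nu\lambda}$ is the graded multiplicity of $V_\nu^*$ in $A_\lambda$. Its constant term is zero. By Theorem \ref{broer} its linear coefficient is at most the multiplicity of $V_\nu$ in $V_\lambda\otimes\Sym^2\C^{2r}$. This is zero by the symplectic Pieri rule, because $(\ell+1,\ell+1)/(\ell,\ell)$ is not a horizontal strip.
\end{proof}

\section{Conclusions}

The positivity of the Verlinde ring persists coefficient by coefficient under the Hall-Littlewood deformation, for every simple Lie algebra. The deformation parameter records the degree in a Higgs field, and the terms of the deformed Kac-Walton sum \eqref{form} are the contributions of the Birkhoff strata.

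The restriction to untwisted affine algebras is necessary for the statement as formulated, since in twisted types negative structure constants occur already at $t=0$ \cite{DEZ}. Two questions remain open. The first is whether the weight $(\ell+1)\vartheta$ of type $F_4$ acts positively. The second is to find a subtraction-free combinatorial formula for $K^\lambda_{\nu\mu}(t)$, which our cohomological proof does not provide.

\end{document}
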